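\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\CR}{CR}
\newcommand{\TW}{\mathcal{TW}}
\newcommand{\TD}{\mathcal{TD}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\lC}{\mathsf C}
\newcommand{\Both}{\TW_{k-1}\cap\TD_q}

\title[Trading width for depth]{Trading width for depth: Counting logic and homomorphism indistinguishability between treewidth and treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
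Adler, Fluck, Seppelt, and Spitzer (2026) showed that a graph of treewidth at most $k-1$ and treedepth at most $q$ need not have a $k$-pebble forest cover of depth $q$, once $q$ is at least of order $k\log k$. We determine how much depth such graphs require when $K\geq k$ pebbles are available. If $K<\min\{q,3k-3\}$, the answer is $q\cdot 2^{\Theta(q/(K-k+1))}$ up to a constant factor, where all constants are absolute. If $K\geq 3k-3$, depth $2kq$ suffices. For $K=k$, the separation holds precisely when $2\leq k<q$, and it is exponential already at $q=k+1$.

The same bounds govern the quantifier rank that $K$-variable counting logic needs in order to determine homomorphism counts from these graphs. They also answer a question of Adler et al.\ on the number of rounds that Cop needs after losing one cop. The main step is a non-monotone strategy which follows a decomposition of small width and uses a decomposition of small depth to find long stretches that can be skipped.
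\end{abstract}

\maketitle

\section{Introduction}

The number of variables and the quantifier rank are the two basic resources of first-order logic with counting quantifiers. Each corresponds to a graph parameter. By a theorem of Dvo\v{r}\'ak~\cite{Dvo}, two graphs are equivalent in the $k$-variable fragment $\lC^k$ exactly when they receive equally many homomorphisms from each member of the class $\TW_{k-1}$ of graphs of treewidth at most $k-1$. Grohe~\cite{Gro} matched the quantifier-rank-$q$ fragment $\lC_q$ in the same way with the class $\TD_q$ of graphs of treedepth at most $q$. For the fragment $\lC^k_q$, where both resources are bounded, Dawar, Jakl, and Reggio~\cite{DJR} identified the class $\cT^k_q$ of graphs with a $k$-pebble forest cover of depth $q$, a notion originating in~\cite{ADW}.

Adler, Fluck, Seppelt, and Spitzer~\cite{AFSS} proved that the two resources cannot always be minimised together. Their central result is that $\cT^k_q\subsetneq\Both$, and that the two classes have different distinguishing power, provided that $k=2<q$ or $2\leq k-1\leq (q-4)/(1+\log q)$. This leaves open what happens for the other values of $k$ and $q$, how large the gap is, and whether additional variables close it. All three questions concern the function
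\[
 D(k,q,K)\coloneqq\min\{Q\mid \Both\subseteq\cT^K_Q\}\qquad (K\geq k).
\]
In this notation, the separation of~\cite{AFSS} reads $D(k,q,k)>q$. The grids used there, following F\"urer~\cite{Fur}, give a lower bound of order $k2^{q/(k-1)}$. No upper bound is given there.

\subsection*{The trade-off between width and depth}
We have $D(1,q,K)=1$, and $D(k,q,K)=q$ if $k\geq2$ and $K\geq q$. Our main theorem covers all other parameters.

\begin{thm}\label{thm:main}
Let $2\leq k\leq K<q$ and $t\coloneqq K-k+1$.
\begin{enumerate}
\item If $K<3k-3$, then
\[
 \frac{q}{40}\cdot 2^{q/(8t)}\ \leq\ D(k,q,K)\ \leq\ q\cdot 2^{140q/t}.
\]
\item If $K\geq 3k-3$, then $q\leq D(k,q,K)\leq 2kq$. If $K>3k$, then moreover
\[
 D(k,q,K)\leq\Bigl(1+\frac{2k}{K-3k}\Bigr)q.
\]
\end{enumerate}
\end{thm}

Thus the exponent depends on the number of spare pebbles and not on $k$. For fixed $k$, the growth in $q$ drops from exponential to linear exactly at $K=3k-3$. We have not optimised the constants. In the case $K=k$ studied in~\cite{AFSS}, we have sharper estimates.

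\begin{thm}\label{thm:diagonal}
For $2\leq k<q$,
\[
 \max\bigl\{2^{q-k+1}+k-2,\ 2^{\lfloor q/2\rfloor-2}\bigr\}\ \leq\ D(k,q,k)\ \leq\ (2^q-1)\binom{q+k-3}{k-2}\ \leq\ 8^q.
\]
For $k,q\geq 1$, the equality $\cT^k_q=\Both$ holds if and only if $k=1$ or $q\leq k$.
\end{thm}

In particular, $D(k,q,k)=2^{q+O(\log q)}$ for fixed $k$, and $D(k,k+1,k)=2^{\Theta(k)}$.

\subsection*{Consequences for logic and games}
The classes $\cT^K_Q$ are homomorphism distinguishing closed~\cite{AFSS}, so these bounds transfer to counting logic without loss.

\begin{cor}\label{cor:logic}
Let $k,q,Q\geq1$ and $K\geq k$. Then $\lC^K_Q$-equivalence implies homomorphism indistinguishability over $\Both$ if and only if $Q\geq D(k,q,K)$. If $Q<D(k,q,K)$, some graph property is definable both in $\lC^k$ and in $\lC_q$, but not in $\lC^K_Q$.
\end{cor}

For example, there is a property which has a definition of quantifier rank $k+1$ and a definition with $k$ variables, while all its definitions with $k$ variables have quantifier rank at least $2^{k/2-2}$.

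Membership in $\cT^k_q$ means that $k$ cops catch a robber in $q$ rounds. In~\cite[Section~7]{AFSS}, it is asked whether the number of rounds can be bounded in terms of $k$ and $q$ after one cop is taken away, assuming that Cop still wins. The answer is $2^{\Theta(q)}$.

\begin{cor}\label{cor:game}
Let $2\leq k<q$. Suppose that Cop wins on $G$ with $k+1$ cops in $q$ rounds, and also with $k$ cops in some number of rounds. Then he wins with $k$ cops in $8^q$ rounds. On some such $G$, he needs at least $2^{\lfloor q/2\rfloor-2}$ rounds.
\end{cor}

\subsection*{Techniques and related work}
The lower bound at $q=k+1$ comes from attaching a large clique to both ends of the square of a long path. The clique ties up all but three cops while the path is searched, although it is not adjacent to the interior of the path. For the upper bound, Cop alternates between moves that lower the treedepth of Robber's territory and a procedure that recovers the cops spent on these moves. This procedure gives up cleared vertices, so we rely on the monotonicity theorem of~\cite{AFSS} to obtain a decomposition. The way it reschedules independent parts of the graph is inspired by the typical sequences of Bodlaender and Kloks~\cite{BK}.

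Apart from~\cite{AFSS}, the closest work is that of Bodlaender and Hagerup~\cite{BH}, who compare width with diameter as a function of the number $n$ of vertices. For treewidth $w$ and a constant permitted width $W$, they show that the optimal diameter is $\Theta(n)$ if $W\leq 2w-1$, is $\Theta(\sqrt n)$ if $2w\leq W\leq 3w-2$, and is $\Theta(\log n)$ otherwise. Our threshold $K=3k-3$ is their $W=3w-1$, and Lemmas~\ref{lem:three} and~\ref{lem:power} are counterparts of their results for the present notion of depth. Their upper bounds do not bound $D$, since $n$ is unbounded on $\TD_q$. For trees, that is for $k=2$, linear bounds are due to Bose et al.~\cite{BCIKL} and to Berendsohn and Kozma~\cite{BeK}. Lemma~\ref{lem:many} follows the latter argument, with balanced separators used as by Robertson and Seymour~\cite{RS}.

Other trade-offs between variables and quantifier rank are measured in the size of the structures to be distinguished~\cite{Fur,BN,BLV,dR}. Recent work on Roberson's conjecture~\cite{Rob} has produced further homomorphism distinguishing closed classes~\cite{NS} as well as counterexamples~\cite{Kri}. We are not aware of an earlier improvement of the separation in~\cite{AFSS}.

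\subsection*{Outline}
Section~\ref{sec:guides} puts decompositions into a normal form and bounds its depth. Section~\ref{sec:game} shows how spare cops save rounds. Section~\ref{sec:lower} contains the lower bounds and completes the proofs of both theorems and of Corollary~\ref{cor:game}. Section~\ref{sec:logic} derives Corollary~\ref{cor:logic}.

\section{Preliminaries}

\subsection{Graphs and decompositions}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. For $U\subseteq V(G)$, the set $N(U)$ consists of the vertices outside $U$ with a neighbour in $U$. We call $U$ \emph{connected} if it is non-empty and $G[U]$ is connected. The \emph{components} of $U$ are its maximal connected subsets. For $S,X,Y\subseteq U$, we say that $S$ \emph{separates $X$ from $Y$ in $U$} if every $X$--$Y$ path in $G[U]$ meets $S$, possibly in an end.

In a rooted forest, every node counts as its own ancestor and descendant, and the \emph{depth} is the largest number of nodes on a root--leaf path. A \emph{forest cover} of $G$ is a rooted forest on $V(G)$ in which one end of each edge of $G$ is an ancestor of the other. The least depth of a forest cover is the \emph{treedepth} $\td(G)$. It does not increase under taking minors. In any forest cover, a connected set $U$ has a \emph{top} vertex $v\in U$, which is an ancestor of all of $U$. Hence every connected $U$ contains a vertex $v$ with $\td(G[U\setminus\{v\}])<\td(G[U])$. We call such a vertex a \emph{pivot} of $U$.

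We use the standard facts that, in a tree-decomposition $(T,\beta)$, each clique lies in a bag, and the nodes whose bags meet a given connected set form a subtree. Following~\cite{AFSS}, the \emph{depth} of a rooted tree-decomposition is the largest size of the union of the bags on a root--leaf path.

\subsection{Cops-and-Robber}
The game $\CR^K_Q(G)$ starts with no cops on $G$ and with Robber on a vertex of his choice. In each round, Cop replaces the occupied set $X$ by a set $X'$ with $|X'|\leq K$ and $|X'\setminus X|\leq1$, and Robber moves along a path avoiding $X\cap X'$. Robber is caught if he ends in $X'$. Cop wins if this happens within $Q$ rounds. The reader may take the next theorem as the definition of $\cT^K_Q$.

\begin{thm}[{\cite[Theorem~1.6]{AFSS}}]\label{thm:char}
The following are equivalent:
\begin{enumerate}
\item $G\in\cT^K_Q$,
\item $G$ has a rooted tree-decomposition of width at most $K-1$ and depth at most $Q$,
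\item Cop has a winning strategy, not necessarily monotone, in $\CR^K_Q(G)$.
\end{enumerate}
\end{thm}

We also recall from~\cite{AFSS} that $\cT^k_q\subseteq\Both$ and $\cT^q_q=\TD_q$.

When describing strategies, we let Cop \emph{occupy} a set $S$, which takes at most $|S|$ rounds. He may also \emph{lift} any cops at no cost, as part of the next round. If Robber is in $U$ and $N(U)$ remains occupied, then all his moves stay within $U$. We always assume that Robber has not yet been caught. As he never leaves his component of $G$, it suffices to prove upper bounds for connected graphs.

\subsection{Logic and homomorphisms}
The logic $\lC$ is first-order logic on graphs with the additional quantifiers $\exists^{\geq c}$ for $c\in\mathbb N$. We write $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$. Two graphs $G$ and $H$ are \emph{homomorphism indistinguishable} over a class $\mathcal F$, written $G\equiv_{\mathcal F}H$, if $\hom(F,G)=\hom(F,H)$ for all $F\in\mathcal F$.

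\begin{thm}[{\cite{DJR}, \cite[Theorem~1.4 and Section~5.1]{AFSS}}]\label{thm:logic}
Let $K,Q\geq1$.
\begin{enumerate}
\item $G$ and $H$ satisfy the same $\lC^K_Q$-sentences if and only if $G\equiv_{\cT^K_Q}H$.
\item For $F\in\cT^K_Q$ and $c\in\mathbb N$, the property $\hom(F,-)=c$ is definable in $\lC^K_Q$.
\item For $F\notin\cT^K_Q$, there are graphs $G\equiv_{\cT^K_Q}H$ with $\hom(F,G)\neq\hom(F,H)$.
\end{enumerate}
\end{thm}

\section{Graph decompositions into connected regions}\label{sec:guides}

In this section, we show that a decomposition of small width cannot be too deep once it decomposes the graph into connected pieces. The normal form is the classical elimination tree. We give it a separate name because a second forest cover will be in use at the same time.

\begin{defi}
A \emph{guide} of a connected graph $G$ is a rooted tree on $V(G)$ with the following property, where $R(v)$ is the set of descendants of $v$. For each $v$, the sets $R(u)$, for $u$ a child of $v$, are the components of $R(v)\setminus\{v\}$. We call $R(v)$ a \emph{region}, $v$ its \emph{head}, and these components its \emph{child regions}. The \emph{width} of the guide is $\max_v|N(R(v))|$.
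\end{defi}

Regions are connected, and any two are nested or disjoint. A child region $R'$ of $R(v)$ satisfies $N(R')\subseteq N(R(v))\cup\{v\}$. So $N(R(v))$ consists of ancestors of $v$, and a guide is a forest cover. Given a guide of width $w$ and depth $Q$, Cop wins $\CR^{w+1}_Q(G)$ by keeping cops on the neighbourhood of Robber's region and occupying its head. The converse is standard.

\begin{lem}\label{lem:guide}
If a connected graph has a rooted tree-decomposition of width $w$ and depth $Q$, then it has a guide of width at most $w$ and depth at most $Q$.
\end{lem}

\begin{proof}
For a connected set $R$, let $s_R$ be the top node of the subtree of nodes whose bags meet $R$. Starting with $R=V(G)$, choose a head $v\in R\cap\beta(s_R)$ and recurse on the components of $R\setminus\{v\}$. If $R\subseteq R'$, then $s_{R'}$ is an ancestor of $s_R$. Hence the vertices of a root--leaf path of the guide occur in the bags of one root--leaf path of the decomposition. This bounds the depth.

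A vertex $u\in N(R)$ is the head of a region containing $R$, so it occurs at an ancestor of $s_R$. It also shares a bag with a vertex of $R$, so it occurs at a descendant of $s_R$. Thus $N(R)\cup\{v\}\subseteq\beta(s_R)$, which bounds the width.
\end{proof}

\begin{lem}\label{lem:sweep}
Let $w,q\geq1$ and let $G\in\TD_q$ be connected. Every guide of $G$ of width at most $w$ has depth at most $(2^q-1)\binom{q+w-2}{w-1}$.
\end{lem}

\begin{proof}
Say that an edge between integers $i<i'$ \emph{crosses} $j$ if $i\leq j<i'$. A \emph{$w$-layout} is a rooted tree on a finite set of integers in which parents are larger than their children and each integer is crossed by at most $w$ edges.

Let $v_1,\dots,v_n$ be a root--leaf path of the guide. The sets $B_i\coloneqq R(v_i)\setminus R(v_{i+1})$ for $i<n$ and $B_n\coloneqq\{v_n\}$ are disjoint and connected. For $i<n$, the vertex $v_i$ has a neighbour in $R(v_{i+1})$, say in $B_{e(i)}$ with $e(i)>i$. The tree on $[n]$ with parent function $e$ is therefore a minor of $G$. It is a $w$-layout, because $i\leq j<e(i)$ implies $v_i\in N(R(v_{j+1}))$. It remains to bound the supremum $L(w,q)$ of the orders of $w$-layouts of treedepth at most $q$.

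Clearly $L(w,1)=1$. For $q\geq2$, delete a pivot $s$ from such a layout. What remains is at most one component containing the root, and the subtrees $\Lambda_1,\dots,\Lambda_r$ at the children of $s$. Here $r\leq w$, since the edges from these children to $s$ all cross $s-1$. Number the subtrees by increasing least element. For $i<j$, the path from $\min\Lambda_i$ to $s$ crosses every integer that is crossed by an edge of $\Lambda_j$. So $\Lambda_j$ is a $(w-j+1)$-layout, and
\[
 L(w,q)\leq 1+L(w,q-1)+\sum_{j=1}^{w}L(j,q-1).
\]
By induction and the identity $\sum_{j=1}^w\binom{q+j-3}{j-1}=\binom{q+w-2}{w-1}$, the right-hand side is at most $1+2(2^{q-1}-1)\binom{q+w-2}{w-1}$. The lemma follows.
\end{proof}

Together, the two lemmas show that, for $2\leq k\leq q$,
\begin{equation}\label{eq:sweep}
 D(k,q,k)\leq(2^q-1)\binom{q+k-3}{k-2}\leq 8^q.
\end{equation}

\section{Spare cops in the Cops-and-Robber game}\label{sec:game}

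In this section, we prove the upper bounds of Theorem~\ref{thm:main}. Most of the work goes into the following statement.

\begin{thm}\label{thm:upper}
Let $2\leq k\leq K<q$ and $t=K-k+1$. Then $D(k,q,K)\leq q\cdot2^{140q/t}$.
\end{thm}

Cop will use his spare cops on pivots, and then follow the guide in order to get them back. In Section~\ref{sec:windows}, we cut any path of the guide into few windows in which the graph falls apart into weakly attached pieces. In Section~\ref{sec:cross}, we show that Cop crosses such a window quickly, however long it is. Section~\ref{sec:linear} treats the range $K\geq3k-3$.

Throughout Sections~\ref{sec:windows} and~\ref{sec:cross}, fix a connected graph $G$, a forest cover $F$ of depth at most $q$, a guide of width at most $w\leq q$, and an integer $1\leq\tau\leq q$. Put $x\coloneqq q/\tau$.

\subsection{Thin windows}\label{sec:windows}
A \emph{descent} is a sequence of regions $R_0\supset R_1\supset\dots\supset R_n$, each a child region of its predecessor. Given a descent, write $\Sigma_i\coloneqq N(R_i)$, so $|\Sigma_i|\leq w$. A \emph{window} is an integer interval $[a,b]\subseteq[0,n]$. Its \emph{length} is $b-a$, and we put $V[a,b]\coloneqq R_a\setminus R_b$. \emph{Cutting} it at $c$, where $a<c<b$, yields the windows $[a,c]$ and $[c,b]$.

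\begin{obs}\label{obs:cut}
Let $f\colon[a,b]\to\mathbb Z_{\geq 0}$ be non-decreasing. By cutting $[a,b]$ at no more than $2f(b)/\tau$ points, one obtains windows $[i,j]$ each of which has length one or satisfies $f(j)-f(i)\leq\tau$.
\end{obs}

\begin{proof}
Cut at $i-1$ and at $i$ whenever $\lfloor f(i)/\tau\rfloor>\lfloor f(i-1)/\tau\rfloor$.
\end{proof}

\begin{defi}
A window $[a,b]$ is \emph{thin} if there is a set $\Delta\subseteq V[a,b]$ with $|\Delta|\leq\tau$ such that each component of $V[a,b]\setminus\Delta$ can be separated from $R_n$ in $R_a$ by at most $3\tau$ vertices.
\end{defi}

Different components may use different separators.

\begin{lem}\label{lem:windows}
For every descent, $[0,n]$ can be cut into at most $6x^28^x$ windows, each of which has length one or is thin.
\end{lem}

\begin{proof}
In this proof, ancestors and descendants refer to $F$, which is a tree as $G$ is connected. Let $F_y$ be the set of descendants of $y$, and let the \emph{level} of $y$ be its number of proper ancestors.

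\smallskip\noindent\emph{The construction.}
We generate a family of \emph{cells}. A cell is a triple $(y,a,b)$ consisting of a vertex $y$ and a window $[a,b]$, possibly of length zero. It comes with an integer \emph{budget} $p\geq0$ such that
\begin{enumerate}[label=(C.\arabic*)]
\item\label{c1} at most $\tau$ proper ancestors of $y$ lie in $V[a,b]$, and
\item\label{c2} $|F_y\cap\Sigma_i|<(p+1)\tau$ for all $a<i\leq b$.
\end{enumerate}
The first cell consists of the root of $F$ and $[0,n]$, with budget $\lfloor w/\tau\rfloor$.

Let $(y,a,b)$ be a cell with budget $p$. For each $z\in F_y$ exactly $\tau$ levels below $y$, define
\[
 c(z)\coloneqq\min\bigl\{c\in[a,b]\bigm| |F_z\cap\Sigma_i|\geq\tau\text{ for all }c<i\leq b\bigr\}.
\]
Let $z_1,\dots,z_r$ be those $z$ with $c(z)<b$, ordered so that $c(z_1)\leq\dots\leq c(z_r)$. The sets $F_{z_j}$ are disjoint subsets of $F_y$. Hence \ref{c2} at $i=b$ gives $r\leq p$. For $c(z_j)<i\leq b$, each of $F_{z_1},\dots,F_{z_{j-1}}$ contains at least $\tau$ vertices of $\Sigma_i$, so
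\[
 |F_{z_j}\cap\Sigma_i|<(p-j+2)\tau.
\]
By \ref{c1}, at most $2\tau$ proper ancestors of $z_j$ lie in $V[a,b]$. Take the largest $\mu$ with $c(z_j)<\mu\leq b$ such that $V[c(z_j),\mu-1]$ contains at most $\tau$ of them. Then $V[\mu,b]$ also contains at most $\tau$ of them. Thus
\[
 (z_j,c(z_j),\mu-1)\qquad\text{and}\qquad(z_j,\mu,b),
\]
both with budget $p-j+1$, satisfy \ref{c1} and \ref{c2}. These $2r$ cells are the \emph{successors} of $(y,a,b)$, and we continue with each of them.

\smallskip\noindent\emph{The number of windows.}
A cell of budget $p$ that is followed by at most $h$ generations of successors accounts for at most $2^p4^h$ cells, itself included. This follows by induction on $h$ from
\[
 1+2\sum_{j=1}^p2^j4^{h-1}=1+4^h(2^p-1)\leq2^p4^h.
\]
For the first cell we can take $p,h\leq x$, so there are at most $8^x$ cells. Let $I$ be the set of endpoints of their windows. Then $|I|\leq2\cdot8^x$. Put
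\[
 \Delta^*\coloneqq\{v\in V(G)\mid |F_v\cap\Sigma_i|\geq\tau\text{ for some }i\in I\}.
\]
For each $i$, at most $w/\tau$ vertices of each level qualify. Hence $|\Delta^*|\leq|I|\,qw/\tau\leq\tau x^2|I|$. Cut $[0,n]$ at the points of $I$ and at those given by Observation~\ref{obs:cut} for $f(i)=|\Delta^*\cap V[0,i]|$. This yields at most $|I|(1+2x^2)\leq6x^28^x$ windows.

\smallskip\noindent\emph{Thinness.}
Let $[a',b']$ be one of these windows, of length at least two. Then $\Delta\coloneqq\Delta^*\cap V[a',b']$ has size at most $\tau$. Let $C$ be a component of $V[a',b']\setminus\Delta$ and let $v$ be its top vertex, so $C\subseteq F_v$ and $v\notin\Delta^*$. Among the cells $(y,a,b)$ with $v\in F_y$ and $[a',b']\subseteq[a,b]$, choose one for which $y$ has the largest level.

\begin{claim}
There are $z\in F_y$, at most $\tau$ levels below $y$, and $c\in[b',b]$ such that $C\subseteq F_z$ and $|F_z\cap\Sigma_c|<\tau$.
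\end{claim}

\begin{proof}
If $v$ is fewer than $\tau$ levels below $y$, take $z=v$ and $c=b$. This works since $b\in I$ and $v\notin\Delta^*$. Otherwise, let $z$ be the ancestor of $v$ exactly $\tau$ levels below $y$, and let $c=c(z)$. Suppose that $c<b'$. Then our cell has successors $(z,c,\mu-1)$ and $(z,\mu,b)$. The points $c,\mu-1,\mu$ belong to $I$, so none lies strictly between $a'$ and $b'$. As $b'-a'\geq2$, the window $[a',b']$ is contained in $[c,\mu-1]$ or in $[\mu,b]$, contrary to the choice of the cell. Hence $c\geq b'>a$, and the minimality of $c(z)$ gives $|F_z\cap\Sigma_c|<\tau$.
\end{proof}

Let $S$ consist of $F_z\cap\Sigma_c$ and of the proper ancestors of $z$ in $V[a,b]$. By \ref{c1}, $|S|\leq3\tau$. Consider a path in $G[R_{a'}]$ from $C$ to $R_n$. It starts outside $R_c$ and ends in $R_c$. Its initial segment before the first vertex of $R_c$ lies in $V[a,b]$, starts in $F_z$, and ends in $\Sigma_c$. If this segment stays in $F_z$, it ends in $S$. If not, its first vertex outside $F_z$ is a proper ancestor of $z$, and again lies in $S$. So $S\cap R_{a'}$ separates $C$ from $R_n$ in $R_{a'}$.
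\end{proof}

\subsection{Recovering spare cops}\label{sec:cross}
The play is in \emph{configuration} $(R,M)$ if $R$ is a region, $M\subseteq R$, the occupied set is $N(R)\cup M$, and Robber is in $R\setminus M$. The \emph{territory} of the configuration is the component of $R\setminus M$ that contains Robber.

\begin{lem}\label{lem:recover}
From a configuration $(R,M)$ with $|M|\leq6\tau$, Cop can catch Robber or reach a configuration $(R',M')$ with $|M'|\leq5\tau$ whose territory is contained in that of $(R,M)$. He needs at most $w+14\tau$ cops and $55x^38^xq$ rounds.
\end{lem}

\begin{proof}
Assume that $|M|>5\tau$. The regions inside $R$ that contain more than $5\tau$ vertices of $M$ pairwise intersect. They therefore form a descent $R=R_0\supset\dots\supset R_n$, and $|M\setminus R_n|<\tau$.

Until the very end, Cop will keep $M$ occupied and confine Robber to $R$, so Robber stays in his original territory. Say that Cop \emph{succeeds} if there are a region $R'\subseteq R$ and a set $M'\subseteq R'$ with $|M'|\leq5\tau$ such that $N(R')\cup M'$ is occupied and Robber is in a component of $R'\setminus M'$ that avoids $M$. This component is a connected subset of $R\setminus M$ and hence part of the original territory. So after succeeding, Cop only has to lift all other cops.

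Say that the play is \emph{at $i$} if the occupied set is $\Sigma_i\cup M$ and Robber is in $R_i$. It starts at $0$. Cop advances by steps and leaps.

\smallskip\noindent\emph{Steps.}
At $i$, Cop occupies the head of $R_i$. Robber is then in a child region $R'$ of $R_i$, and $N(R')$ is occupied. If $i<n$ and $R'=R_{i+1}$, then lifting superfluous cops brings the play to $i+1$. Otherwise $|M\cap R'|\leq5\tau$, and Cop succeeds with $M'=M\cap R'$.

\smallskip\noindent\emph{Leaps.}
Let $[a,b]$ be a thin window, as witnessed by $\Delta$. Let $H\coloneqq R_a\setminus\Delta$ and let $\cC$ be the set of components of $V[a,b]\setminus\Delta$. For $i\in[a,b]$, the set $\Sigma_i\setminus\Delta$ is the disjoint union of $O_i\coloneqq\Sigma_i\setminus R_a$ and the sets $\Sigma_i\cap C$ for $C\in\cC$. Note that $O_j\subseteq O_i$ for $i\leq j$.

Let $\lambda_C(i)$ be the least size of a set separating $C\setminus R_i$ from $R_n$ in $H$. This is non-decreasing in $i$, and
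\begin{equation}\label{eq:lambda}
 \lambda_C(i)\leq3\tau\qquad\text{and}\qquad\lambda_C(i)\leq|\Sigma_i\cap C|.
\end{equation}
The first bound holds by thinness. For the second, a path in $G[H]$ from $C\setminus R_i$ to $R_n$ stays in $C$ until it enters $R_i$, and so meets $\Sigma_i\cap C$. Thus $f(i)\coloneqq\sum_{C\in\cC}\lambda_C(i)$ is non-decreasing and at most $w$. By Observation~\ref{obs:cut}, we can cut $[a,b]$ into at most $2x+1$ windows $[i,j]$, each of length one or with $f(j)-f(i)\leq\tau$. Those of length one are crossed by a step. Fix one of the others.

For $C\in\cC$, choose a set $S_C$ of size $\lambda_C(j)$ separating $C\setminus R_j$ from $R_n$ in $H$. Let $U_C$ be the union of the components of $H\setminus S_C$ that meet $R_n$. Then
\begin{equation}\label{eq:avoid}
 U_C\cap(C\setminus R_j)=\emptyset.
\end{equation}
Cop will exchange the sets $\Sigma_i\cap C$ for the sets $S_C$ one at a time, and afterwards return to the guide. To describe the intermediate positions, define for $\cA\subseteq\cC$ and $\ell\in\{i,j\}$
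\begin{align*}
 X(\cA,\ell)&\coloneqq\Delta\cup O_\ell\cup\bigcup_{C\in\cA}S_C\cup\bigcup_{C\in\cC\setminus\cA}(\Sigma_\ell\cap C),\\
 W(\cA,\ell)&\coloneqq\{u\in R_\ell\setminus\Delta\mid u\in U_C\text{ for all }C\in\cA\}.
\end{align*}

\begin{claim}\label{cl:guard}
$N(W(\cA,\ell))\subseteq X(\cA,\ell)$ and $|X(\cA,\ell)|\leq w+2\tau$.
\end{claim}

\begin{proof}
Let $u\in N(W(\cA,\ell))$. If $u\notin H$, then $u\in\Delta\cup O_\ell$. If $u\in H\setminus U_C$ for some $C\in\cA$, then $u\in S_C$, because $u$ has a neighbour in $U_C$. In the remaining case, $u\in H$ lies in $U_C$ for all $C\in\cA$, so $u\notin R_\ell$. Then $u\in\Sigma_\ell\cap C$ for some $C\in\cC$, and $C\notin\cA$ by~\eqref{eq:avoid}.

By~\eqref{eq:lambda}, $|S_C|-|\Sigma_\ell\cap C|\leq\lambda_C(j)-\lambda_C(i)$. The right-hand sides are non-negative and sum to at most $\tau$. Hence $|X(\cA,\ell)|\leq|\Delta|+|\Sigma_\ell|+\tau\leq w+2\tau$.
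\end{proof}

\begin{claim}\label{cl:leap}
If the play is at $i$, then Cop can succeed or bring the play to $j$, using at most $w+14\tau$ cops and $3q$ rounds.
\end{claim}

\begin{proof}
Cop first occupies $\Delta$ and sets $\cA=\emptyset$. Now the occupied set is $M\cup X(\cA,i)$ and Robber is in $W(\cA,i)$. By Claim~\ref{cl:guard}, he cannot leave this set. While $\cA\neq\cC$, Cop picks $C\in\cC\setminus\cA$ and occupies $S_C$. If Robber is then in $U_C$, Cop adds $C$ to $\cA$ and lifts all cops outside $M\cup X(\cA,i)$, which restores the invariant. If Robber is not in $U_C$, the loop is \emph{interrupted}.

If the loop is interrupted at $C$, put $\ell=i$ and $S^*=S_C$. Otherwise, put $\ell=j$ and $S^*=\emptyset$. In the latter case $\cA=\cC$, we have $W(\cC,i)=W(\cC,j)$ by~\eqref{eq:avoid}, and $X(\cC,j)\subseteq X(\cC,i)$. So in both cases, after lifting superfluous cops, the occupied set is $M\cup S^*\cup X(\cA,\ell)$ and Robber is in $W(\cA,\ell)$.

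Cop now empties $\cA$ while maintaining this new invariant. He picks $C\in\cA$, occupies $\Sigma_\ell\cap C$, removes $C$ from $\cA$, and lifts all cops outside $M\cup S^*\cup X(\cA,\ell)$. The invariant persists by Claim~\ref{cl:guard}, since removing $C$ can only enlarge $W(\cA,\ell)$. In the end, the occupied set is $M\cup S^*\cup\Delta\cup\Sigma_\ell$ and Robber is in $R_\ell$.

If there was no interruption, lifting superfluous cops brings the play to $j$. Otherwise, at the time of the interruption, Robber was in a component $P$ of $H\setminus S^*$ that avoids $R_n$. Since then he has been confined to $H$, and $S^*$ has remained occupied. So he is still in $P$. Let
\[
 M'\coloneqq\bigl(S^*\cup\Delta\cup(M\setminus R_n)\bigr)\cap R_i.
\]
Then $|M'|\leq5\tau$, and $N(R_i)\cup M'$ is occupied. Robber's component of $R_i\setminus M'$ lies in $P$. It thus avoids both $R_n$ and $M\setminus R_n$, and hence avoids $M$. So Cop succeeds.

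At all times, the occupied set is contained in one of the form $M\cup S^*\cup S_C\cup X(\cA,\ell)$, whose size is at most $6\tau+3\tau+3\tau+w+2\tau$. The number of rounds is at most $|\Delta|+f(j)+|\Sigma_\ell|\leq\tau+2w\leq3q$.
\end{proof}

A thin window is thus dealt with in at most $(2x+1)\cdot3q\leq9xq$ rounds. Cop goes through the windows of Lemma~\ref{lem:windows} in order. Unless he succeeds earlier, the play is at $n$ after at most $54x^38^xq$ rounds, and he succeeds with one more step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $t<14$, then $D(k,q,K)\leq8^q\leq2^{42q/t}$ by~\eqref{eq:sweep}. Let $t\geq14$ and $\tau\coloneqq\lfloor t/14\rfloor$. Since $t<q$, we have $14\leq x\leq28q/t$. Let $G\in\Both$ be connected, and take a guide of width at most $w\coloneqq k-1$ from Lemma~\ref{lem:guide}. Note that $w+14\tau\leq K$.

The play starts in the configuration $(V(G),\emptyset)$. From a configuration $(R,M)$ with $|M|\leq5\tau$, Cop spends $\tau$ rounds as follows: in each, he occupies a pivot of the current territory and adds it to $M$. Then he applies Lemma~\ref{lem:recover} and repeats. Each pivot lowers the treedepth of the territory, and the lemma does not raise it. So Robber is caught after at most $q$ pivots and at most $x$ applications of the lemma. As $56x^4\leq4^x$ for $x\geq14$, the number of rounds is at most
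\[
 q+55x^48^xq\leq32^xq\leq q\cdot2^{140q/t}.
\]
Theorem~\ref{thm:char} completes the proof.
\end{proof}

\subsection{Winning in linearly many rounds}\label{sec:linear}
With $3k-3$ cops, the neighbourhoods of three regions can be occupied at once. This lets Cop pass directly to the region he needs.

\begin{lem}\label{lem:three}
For $k\geq2$ and $q\geq1$, it holds that $D(k,q,3k-3)\leq2kq$.
\end{lem}

\begin{proof}
Let $G\in\Both$ be connected, with a guide of width at most $w\coloneqq k-1$. Cop maintains a pair $(R,R')$, where $R$ is a region and $R'$ is either empty or a region inside $R$. He occupies $N(R)\cup N(R')$, which confines Robber to
\[
 Y\coloneqq R\setminus(R'\cup N(R')).
\]
The first pair is $(V(G),\emptyset)$.

Given $s\in Y$, a \emph{probe} for $s$ goes as follows. Let $R^*\subseteq R$ be the smallest region containing $R'\cup\{s\}$. Cop occupies $N(R^*)$, using at most $3w$ cops in total. If Robber is outside $R^*$, the new pair is $(R,R^*)$. Otherwise, Cop lifts the cops outside $N(R^*)\cup N(R')$ and occupies the head of $R^*$, using at most $2w+1\leq3w$ cops. Robber is now in a child region $R''$ of $R^*$. Since $s\notin R'$, the set $R'$ is empty or lies in a child region of $R^*$. If $\emptyset\neq R'\subseteq R''$, the new pair is $(R'',R')$, and $s\notin R''$ by the minimality of $R^*$. If not, then $R''$ avoids $R'\cup N(R')$, and the new pair is $(R'',\emptyset)$.

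A probe takes at most $k$ rounds and replaces $Y$ by a subset. It removes $s$ from $Y$, except possibly in the last case, which ends with $R'=\emptyset$. A probe that starts with $R'=\emptyset$ always removes $s$, because then $s$ is the head of $R^*$. So two probes remove any prescribed vertex. Choosing for $s$ a pivot of Robber's component of $Y$, Cop lowers the treedepth of that component every $2k$ rounds.
\end{proof}

\begin{lem}\label{lem:many}
For $K>3k$, it holds that $D(k,q,K)\leq\bigl(1+\frac{2k}{K-3k}\bigr)q$.
\end{lem}

\begin{proof}
Let $G\in\Both$ be connected and put $u\coloneqq K-k>2k$. Cop maintains a connected set $P$ containing Robber, initially $V(G)$, such that the occupied set is $N(P)$ and $|N(P)|\leq u$.

If $|N(P)|<u$, he occupies a pivot $s$ of $P$ and passes to Robber's component of $P\setminus\{s\}$. This happens at most $q$ times and raises $|N(P)|$ by at most one each time.

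If $|N(P)|=u$, he uses the standard fact that a graph of treewidth at most $k-1$ has a set $S$ of at most $k$ vertices such that each component of $G-S$ contains at most half of $N(P)$. He occupies $S$ and passes to Robber's component $P'$ of $P\setminus S$. The vertices of $N(P')\setminus S$ belong to $N(P)$ and to the component of $G-S$ containing $P'$. Hence $|N(P')|\leq k+u/2<u$. Each move of this kind is therefore preceded by its own run of at least $u/2-k=(K-3k)/2$ pivots. So there are at most $2q/(K-3k)$ such moves, each taking at most $k$ rounds.
\end{proof}

\section{Separating \texorpdfstring{$\cT^K_Q$}{T(K,Q)} from \texorpdfstring{$\Both$}{the intersection}}\label{sec:lower}

We now construct graphs in $\Both$ all of whose narrow decompositions are deep. They are built from the path power $P^m_n$ with $n\geq m$. It has vertex set $[n]$, and $i$ and $j$ are adjacent if $0<|i-j|\leq m$. Its treewidth is at most $m$. Its \emph{ends} are the cliques $A\coloneqq\{1,\dots,m\}$ and $B\coloneqq\{n-m+1,\dots,n\}$. We use two simple facts.
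\begin{enumerate}[label=(P.\arabic*)]
\item\label{p1} An interval of $m(2^h-1)$ vertices has treedepth at most $mh$. Indeed, deleting its middle $m$ vertices leaves two non-adjacent intervals of $m(2^{h-1}-1)$ vertices.
\item\label{p2} If $C\neq\emptyset$ avoids $A\cup B$, then $N(C)$ contains the $m$ vertices preceding $\min C$ and the $m$ vertices following $\max C$.
\end{enumerate}

\subsection{Few spare cops}
The next lemma forces every vertex into a bag on a single path of the decomposition tree. Its second alternative is what allows us to tie up cops on vertices that are not adjacent to $C$.

\begin{lem}\label{lem:spine}
Let $X$ and $Y$ be cliques of a graph $G\in\cT^K_Q$, and let $Z\coloneqq X\cap Y$. Suppose that every connected set $C\subseteq V(G)\setminus(X\cup Y)$ satisfies $|N(C)|\geq K$ or $|N(C)\cup Z|>K$. Then $2Q\geq|V(G)|+|Z|$.
\end{lem}

\begin{proof}
Take a rooted tree-decomposition of depth at most $Q$ whose bags have size at most $K$. Choose nodes $s_X$ and $s_Y$ whose bags contain $X$ and $Y$, respectively. Let $L$ be the path between them, and let $U$ be the union of the bags on $L$. Each of these bags contains $Z$.

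Suppose that $V(G)\setminus U$ has a component $C$. The nodes whose bags meet $C$ form a subtree $T_C$ disjoint from $L$. Let $s\in L$ and $s'\in T_C$ be the ends of the shortest path between the two. Every vertex of $N(C)\subseteq U$ occurs both on $L$ and in $T_C$, and hence in $\beta(s)$ and $\beta(s')$. Thus $N(C)\cup Z\subseteq\beta(s)$ and $N(C)\subsetneq\beta(s')$, contrary to the hypothesis.

So $U=V(G)$. Every node of $L$ is an ancestor of $s_X$ or of $s_Y$. Hence $V(G)$ is the union of two sets of size at most $Q$, both containing $Z$.
\end{proof}

\begin{lem}\label{lem:apex}
For $2\leq k<q$, it holds that $D(k,q,k)\geq2^{q-k+1}+k-2>q$.
\end{lem}

\begin{proof}
Let $n\coloneqq2^{q-k+2}-1$. Add to the path $P^1_n$ a clique $Z$ of size $k-2$ that is adjacent to the whole path. The resulting graph lies in $\Both$ by \ref{p1}. Lemma~\ref{lem:spine} applies with $K=k$, $X=Z\cup\{1\}$, and $Y=Z\cup\{n\}$, since each set $C$ in question has $k$ neighbours. It gives $2Q\geq2^{q-k+2}-1+2(k-2)$, and $Q$ is an integer. Finally, $2^{d+1}>d+2$ for $d=q-k\geq1$.
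\end{proof}

In this example, the clique uses up $k-2$ levels of the treedepth. If it is attached to the ends only, these levels become available for the path.

\begin{lem}\label{lem:ladder}
Let $k\leq K<q$ and $t=K-k+1\leq k-2$. Then $D(k,q,K)\geq m2^{\lfloor q/m\rfloor-3}$ for $m\coloneqq t+1$.
\end{lem}

\begin{proof}
Put $z\coloneqq k-1-m\geq0$. Then $z+2m=K+1\leq q$, so $h\coloneqq\lfloor q/m\rfloor-2\geq0$. Let $n\coloneqq m(2^h+1)$. Obtain $G$ from $P^m_n$ by adding a clique $Z$ of size $z$ and all edges between $Z$ and $A\cup B$.

The treewidth of $G$ is at most $z+m=k-1$. Deleting $A\cup B$ leaves $Z$ and an interval of $m(2^h-1)$ vertices, with no edges between them. By \ref{p1},
\[
 \td(G)\leq2m+\max\{z,mh\}\leq q.
\]
Apply Lemma~\ref{lem:spine} with $X=Z\cup A$ and $Y=Z\cup B$. Its hypothesis holds because $|N(C)\cup Z|\geq2m+z>K$ by \ref{p2}. So $G\in\cT^K_Q$ implies $Q\geq n/2\geq m2^{h-1}$.
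\end{proof}

\subsection{Fewer than \texorpdfstring{$3k-3$}{3k-3} cops}
With more cops, a decomposition may branch, but only along two of its paths.

\begin{lem}\label{lem:power}
If $P^m_n\in\cT^{3m-1}_Q$, then $n\leq3Q^2/m$. Consequently, for $2\leq k\leq K<\min\{q,3k-3\}$ and $m\coloneqq k-1$, it holds that $D(k,q,K)\geq m2^{q/(2m)-2}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:guide}, there is a guide of width at most $3m-2$ and depth at most $Q$. A non-empty set is connected in $P^m_n$ if and only if its consecutive elements differ by at most $m$. So each vertex $v$ has at most two children. Call $v$ \emph{branching} if it has two. In that case, let $J_v$ be the interval strictly between the predecessor and the successor of $v$ in $R(v)$. Then $|J_v|\geq m$ and $J_v\subseteq N(R(v))\cup\{v\}$.

If the region of a branching vertex avoided $A\cup B$, it would have at least $2m+(m-1)$ neighbours by \ref{p2}. So every branching vertex is an ancestor of a vertex in $A\cup B$. Since $A$ and $B$ are cliques, two root--leaf paths cover all branching vertices.

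For the branching vertices $v$ on one such path, the sets $J_v$ consist of vertices of that path. They are pairwise disjoint: if $u$ lies below $v$, then $J_u$ lies between the least and the greatest element of a child region of $R(v)$. Hence there are at most $2Q/m$ branching vertices. As $Q\geq|A|=m$, the guide has at most $2Q/m+1\leq3Q/m$ leaves, and $n\leq3Q^2/m$.

For the consequence, take $n=m(2^{\lfloor q/m\rfloor}-1)\geq m2^{q/m-2}$. Then $P^m_n\in\Both$ by \ref{p1}, and $K\leq3m-1$. So $D(k,q,K)\geq\sqrt{nm/3}\geq m2^{q/(2m)-2}$.
\end{proof}

We can now assemble the results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds are Theorem~\ref{thm:upper} and Lemmas~\ref{lem:three} and~\ref{lem:many}. The path on $2^q-1$ vertices has treedepth $q$, so $D(k,q,K)\geq q$.

Let $K<3k-3$. Use Lemma~\ref{lem:ladder} if $t\leq k-2$, and Lemma~\ref{lem:power} otherwise. In both cases, $D(k,q,K)\geq m2^{q/(2m)-4}$ for some $m\leq2t$. Put $y\coloneqq q/m$. The minimum of $2^{y/4}/y$ over $y>0$ is $(e\ln2)/4>2/5$. Hence
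\[
 D(k,q,K)\geq\frac{q}{16}\cdot\frac{2^{y/4}}{y}\cdot2^{y/4}\geq\frac{q}{40}\cdot2^{q/(8t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
The upper bound is~\eqref{eq:sweep}, and the first lower bound is Lemma~\ref{lem:apex}. The second is Lemma~\ref{lem:ladder} with $t=1$ if $k\geq3$, and follows from the first if $k=2$. By Lemma~\ref{lem:apex}, the two classes differ if $2\leq k<q$. If $k=1$, both consist of the edgeless graphs. If $q\leq k$, both equal $\TD_q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:game}]
By Theorem~\ref{thm:char}, $G\in\Both$, so~\eqref{eq:sweep} gives the upper bound. For the lower bound, note that Cop can carry out the halving in \ref{p1} with $3m$ cops, since he only needs to retain $m$ vertices on either side of Robber's interval.

If $k\geq5$, take the graph of Lemma~\ref{lem:ladder} for $K=k$, so $m=2$. Cop occupies $A\cup B$. He then either occupies $Z$ or halves the interval using six cops. This wins in $q$ rounds with $k+1$ cops. If $k\leq4$, take the graph of Lemma~\ref{lem:apex}. With $k+1$ cops, Cop wins in $q$ rounds by occupying $Z$ and halving the path. With $k$ cops, he needs at least $2^{q-3}\geq2^{\lfloor q/2\rfloor-2}$ rounds.
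\end{proof}

\section{Trading variables for quantifier rank}\label{sec:logic}

It remains to pass from the graph classes to the equivalence relations that they induce. This step follows~\cite[Section~6]{AFSS}.

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
If $Q\geq D(k,q,K)$, then $\Both\subseteq\cT^K_Q$, and Theorem~\ref{thm:logic}(1) gives the implication.

Otherwise, choose $F\in(\Both)\setminus\cT^K_Q$. By parts (1) and (3) of Theorem~\ref{thm:logic}, there are $\lC^K_Q$-equivalent graphs $G$ and $H$ with $\hom(F,G)\neq\hom(F,H)$. So the implication fails, and the property $\hom(F,-)=\hom(F,G)$ is not definable in $\lC^K_Q$. Since $F$ belongs to $\cT^k_{|V(F)|}$ and to $\cT^q_q$, part (2) shows that this property is definable in $\lC^k$ and in $\lC_q$.
\end{proof}

Combining this with Theorem~\ref{thm:diagonal} gives the exact range of the semantic separation in~\cite[Corollary~1.5]{AFSS}.

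\begin{cor}
The relation $\equiv_{\cT^k_q}$ is strictly coarser than $\equiv_{\Both}$ if and only if $2\leq k<q$.
\end{cor}

\section{Conclusion}

We have determined exactly when treewidth and treedepth bounds can be met by one decomposition, and at which width the required depth turns from exponential to linear. In the exponential range, we have found the exponent up to an absolute constant factor.

Some finer questions remain. For fixed $k\geq3$, the bounds of Theorem~\ref{thm:diagonal} differ by a factor of order $q^{k-2}$, and we do not know whether $D(k,q,k)=O_k(2^q)$. The base of the exponential growth of $D(k,k+1,k)$ is also open. In the linear range, we do not know the best dependence on $k$ in Lemma~\ref{lem:three}. Finally, our upper bounds on quantifier rank concern homomorphism counts. They make no assertion about arbitrary properties that are definable in both $\lC^k$ and $\lC_q$.

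\begin{thebibliography}{99}

\bibitem{ADW} S.~Abramsky, A.~Dawar, and P.~Wang. The pebbling comonad in finite model theory. In \emph{LICS}, 2017.

\bibitem{AFSS} I.~Adler, E.~Fluck, T.~Seppelt, and G.~L.~Spitzer. Going deep and going wide: Counting logic and homomorphism indistinguishability over graphs of bounded treedepth and treewidth. \emph{Log. Methods Comput. Sci.} 22(2):33:1--33:48, 2026. arXiv:2505.01193.

\bibitem{BeK} B.~A.~Berendsohn and L.~Kozma. Splay trees on trees. In \emph{SODA}, 2022. arXiv:2010.00931.

\bibitem{BLV} C.~Berkholz, M.~Lichter, and H.~Vinall-Smeeth. Supercritical size-width tree-like resolution trade-offs for graph isomorphism. arXiv:2407.17947, 2024.

\bibitem{BN} C.~Berkholz and J.~Nordstr\"om. Near-optimal lower bounds on quantifier depth and Weisfeiler--Leman refinement steps. In \emph{LICS}, 2016. arXiv:1608.08704.

\bibitem{BH} H.~L.~Bodlaender and T.~Hagerup. Tree decompositions of small diameter. In \emph{MFCS}, 1998. doi:10.1007/BFb0055821.

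\bibitem{BK} H.~L.~Bodlaender and T.~Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. \emph{J. Algorithms} 21(2):358--402, 1996.

\bibitem{BCIKL} P.~Bose, J.~Cardinal, J.~Iacono, G.~Koumoutsos, and S.~Langerman. Competitive online search trees on trees. In \emph{SODA}, 2020.

\bibitem{DJR} A.~Dawar, T.~Jakl, and L.~Reggio. Lov\'asz-type theorems and game comonads. In \emph{LICS}, 2021.

\bibitem{dR} S.~F.~de~Rezende, N.~Fleming, D.~A.~Janett, J.~Nordstr\"om, and S.~Pang. Truly supercritical trade-offs for resolution, cutting planes, monotone circuits, and Weisfeiler--Leman. arXiv:2411.14267, 2024.

\bibitem{Dvo} Z.~Dvo\v{r}\'ak. On recognizing graphs by numbers of homomorphisms. \emph{J. Graph Theory} 64(4):330--342, 2010.

\bibitem{Fur} M.~F\"urer. Weisfeiler--Lehman refinement requires at least a linear number of iterations. In \emph{ICALP}, 2001.

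\bibitem{Gro} M.~Grohe. Counting bounded tree depth homomorphisms. In \emph{LICS}, 2020.

\bibitem{Kri} A.~Kristj\'ansson. Counterexamples to the strong Roberson conjecture. Preprint, 2026.

\bibitem{NS} D.~Neuen and T.~Seppelt. Distinguishing graphs by counting homomorphisms from sparse graphs. In \emph{LICS}, 2026. arXiv:2601.18602.

\bibitem{Rob} D.~E.~Roberson. Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree. arXiv:2206.10321, 2022.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser.~B} 63(1):65--110, 1995.

\end{thebibliography}

\end{document}
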